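# On the Value of Feedback for Age of Information in Time-varying Updating Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Age-optimal policies usually react to acknowledgments, whereas designs for time-varying systems are often fixed in advance. We determine how much Age of Information (AoI) can be saved by feedback. Our model is a single-hop system with any number of sources and servers, independent and interruptible transmissions, arbitrary time-varying service distributions, and arbitrary constraints on the schedule. For every feedback policy we construct a feedback-free policy whose schedule has exactly the same law. Its AoI distribution function is at least half that of the original policy, at every time and threshold. Its average AoI is at most $2+\sqrt3$ times as large, and this constant is best possible. We also give order-optimal bounds for higher moments and small violation probabilities. For a stationary source with an energy budget, we show that the worst-case value of feedback is exactly $1/(2\ln2-1)\approx2.589$, and that periodic sampling achieves this guarantee. Finally, in the $M/G/1/1$ queue, the best constant preemption probability is within a factor $e$ of every causal preemption rule, for every service distribution. This factor is also sharp.

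## I. Introduction

Monitoring and control applications, from connected vehicles to energy-harvesting sensors, act on the newest sample that has reached them. The AoI [2] is the time since that sample was taken. In these applications the energy supply, the channel and the freshness requirement all change over time. Xu, Wang and Gautam [1] derived the AoI distribution of an $M_t/G/1/1$ queue with sampling rate $\lambda(t)$ and preemption probability $\theta(t)$. They also proposed a heuristic that chooses both functions in advance to meet constraints on the AoI violation probability.

A design of this kind cannot react to the realized AoI. Most age-optimal policies do: they wait after a success, retry after a failure, and preempt according to the current age [3], [16]. Since feedback may be costly, late or absent, a designer needs to know how much it can buy.

Existing answers concern particular models, mostly slotted and stationary. They compare an explicit policy with an explicit lower bound, both computed from long-run rates. Neither is available when service times are general and the system varies with time. Even for one stationary source, the optimal preemption policy is known in general only through optimality equations [16].

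We avoid computing either side. We run a given feedback policy on *simulated* acknowledgments, execute the resulting schedule, and compare the actual AoI with the simulated one. Our contributions are as follows.

- **(A universal bound for time-varying systems):** Feedback can at most double the probability that the AoI is below a threshold. It can reduce the average AoI, or any concave age penalty, by a factor of at most $2+\sqrt3\approx3.732$. One feedback-free policy achieves these bounds for all sources at once, with no extra resources.
- **(Sharpness):** The factor $2+\sqrt3$ is approached with one exponential server under a secrecy constraint. Our bounds for $q$-th moments and for violation probability $\varepsilon$ lose factors of order $q$ and $\log(1/\varepsilon)$, and both orders are necessary.
- **(Exact value of feedback in the stationary system):** Under an energy budget, the largest gain from feedback over all service distributions is exactly $1/(2\ln2-1)$.
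- **(Guarantees for Poisson sampling and probabilistic preemption):** The time-varying designs of [1] are within a factor $5.85$ of every bufferless feedback policy in average AoI plus sampling cost. In the stationary case we find sharp factors: $e$ against all preemption rules, and $e^2/(e-\ln(1+e))$ against policies that also choose the sampling times.

Section II reviews related work, and Section III presents the model. Section IV contains the time-varying results, Section V treats the stationary scenario, and Section VI concludes. The proofs are in the appendices.

## II. Related work

### A. Updating with limited feedback

Kadota *et al.* [4] derived guarantees for randomized and age-based schedules in slotted networks. Talak *et al.* [5] showed that a stationary randomized schedule, which needs no feedback, is within a factor two of optimal under general interference constraints. Feng and Yang [6] and Munari and Badia [7] compared policies with and without feedback over erasure channels. Zhao and Kadota [8] and Zhu *et al.* [9] studied scheduling with imperfect feedback. Banerjee and Ulukus solved a slotted problem with sampling and transmission constraints under instantaneous feedback [10], and gave a 4-approximation under delayed feedback [11].

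We know of no earlier bound on the value of feedback that is uniform over service distributions, time variation and resource constraints.

### B. Preemption with general service times

Bedewy *et al.* [12] proved that always serving the newest packet is optimal for exponential service. For general service, Moltafet *et al.* [13] analyzed probabilistic preemption, and [1] treated time-varying parameters. Akar *et al.* [14] and Liyanaarachchi *et al.* [15] showed numerically that threshold rules improve on probabilistic preemption. Li *et al.* [16] derived optimality equations over all causal rules and solved them by policy iteration. Theorem 4 below determines the largest improvement that any such rule can give.

### C. Adaptivity gaps and decoupling

Following an adaptive policy on independent simulated outcomes is a known idea. It underlies decoupling inequalities [17], and it is the random-path strategy of Gupta *et al.* [18] for stochastic probing. Bradac *et al.* [19] proved that this strategy keeps half of any monotone submodular reward. Inequality (3) below is a continuous-time counterpart of their result for the reward "at least one success."

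Such a bound does not control the mean AoI, because it allows a violation probability of $1/2$ at every threshold. The main new step here is the cost inequality (4). In Section V we also use the reduction of a policy to a service cutoff, which is standard in the theory of restarts [20] and of the Gittins index [21].

## III. System model and the decoupling framework

### A. System model

We describe one source, which may share its servers with others. Its transmissions are indexed by $i=1,2,\dots$. Transmission $i$ has a *stamp* $g_i\in[0,\infty]$, the sampling time of the data it carries. It also has a *level* $p_i(t)\in[0,1]$, which is nondecreasing, right-continuous, and zero for $t\le g_i$. At each time only finitely many levels are positive.

Transmission $i$ is *delivered* by time $t$ if $U_i\le p_i(t)$, and is *pending* otherwise. The variables $U_i$ of all sources are independent and uniform on $(0,1)$.

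For example, a packet whose service time has CDF $F_i$, with $F_i(0)=0$, has level $F_i(a_i(t))$ after receiving $a_i(t)$ units of service. The CDF may depend on the time, the server and the transmit power. Service may be interrupted, resumed or shared. On an erasure channel, the level jumps once to the success probability. A sample that may be retransmitted is given infinitely many indices with the same stamp.

Let $G(t)$ be the largest stamp delivered by time $t$, or $0$ if there is none. The AoI, its distribution and its long-run average are
$$
\Delta(t)=t-G(t),\qquad \Phi(t,x)=\mathbf P(\Delta(t)\le x),\qquad A=\limsup_{T\to\infty}\frac1T\,\mathbf E\int_0^T\Delta(t)\,dt. \tag{1}
$$

The *environment* $\omega$ is independent of the $U_i$. It contains exogenous arrivals, harvested energy, observable channel states and any randomization. The *schedule* consists of all actions taken, including the stamps and levels of all sources. A *policy* is a measurable map from $\omega$ and the $U_i$ to schedules. The *history at time $t$* consists of $\omega$, the schedule up to $t$, and the indices and values $U_i$ of the transmissions delivered by $t$.

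**Assumption 1.** If transmission $i$ is pending at time $t$, then replacing $U_i$ by any other value in $(p_i(t),1)$ leaves the history at time $t$ unchanged.

This is the usual causality requirement: the policy knows nothing about an unfinished transmission except that it is unfinished. It allows perfect, instantaneous feedback, and all policies below satisfy it. A policy is *feedback-free* if its schedule depends only on $\omega$ and on private randomness.

A *constraint* is any condition on the joint law of $\omega$ and the schedule. Examples are interference constraints, finite batteries, and hard or average budgets that vary with time. Because constraints do not refer to the actual deliveries, the transmitter may end an undelivered transmission, as it does in a preemptive queue.

### B. The shadow policy

Given a policy, its *shadow* draws private uniform variables, runs the policy on them, and executes the resulting schedule. We write $U_i$ for the private variables and $U_i^\circ$ for the independent variables that govern actual delivery. Table I lists the notation.

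**Table I. Main notation**

| | Simulated (law of the original policy) | Actual (shadow policy) |
|---|---|---|
| $i$ is delivered by $t$ | $U_i\le p_i(t)$ | $U_i^\circ\le p_i(t)$ |
| Newest stamp and AoI | $G(t),\ \Delta(t)$ | $G^\circ(t),\ \Delta^\circ(t)$ |
| Distribution and average | $\Phi(t,x),\ A$ | $\Phi^\circ(t,x),\ A^\circ$ |

The shadow is feedback-free. It uses the environment exactly as the original policy does, and it satisfies every constraint that the original satisfies.

The process $\Delta^\circ$ has a second meaning. Under the original policy, it is the AoI of a *silent receiver* that overhears the transmissions through an independent channel with the same statistics.

## IV. Main results and analysis

### A. A universal bound

Write $x\wedge y=\min\{x,y\}$.

**Theorem 1.** *For every policy and every source, the following hold.*

*(1) Let $0<t_0<\dots<t_K$ and $\varepsilon_j=\mathbf P(\Delta(t_j)>t_j-t_{j-1})$. For $k=0,\dots,K-1$,*
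$$
\mathbf P\big(\Delta^\circ(t_K)>t_K-t_0\big)\le\frac{2^{-k}+\varepsilon_1+\dots+\varepsilon_K}{K-k+1}. \tag{2}
$$
*In particular, for all $t,x\ge0$,*
$$
\Phi^\circ(t,x)\ge\tfrac12\,\Phi(t,x). \tag{3}
$$

*(2) For all $T>0$, $q\ge1$ and $y\in(0,\infty]$,*
$$
\mathbf E\int_0^T(\Delta^\circ(t)\wedge y)^q\,dt\le C_q^q\;\mathbf E\int_0^T(\Delta(t)\wedge y)^q\,dt,\qquad
C_q=1+\frac{(q+1)^{1/q}}{(2+1/q)^{1/(q+1)}-1}. \tag{4}
$$
*Here $C_1=2+\sqrt3$, and $C_q\sim q/\ln2$ as $q\to\infty$.*

*Proof.* See Appendix A. ∎

Part (1) applies to time-dependent violation constraints like those in [1]. Suppose, for instance, that $\mathbf P(\Delta(t)>x)\le\varepsilon$ for all $t$, where $0<\varepsilon<1$. Taking $k=\lceil\log_2(1/\varepsilon)\rceil$ and $K=2k$ gives
$$
\mathbf P\big(\Delta^\circ(t)>2\lceil\log_2(1/\varepsilon)\rceil\,x\big)\le2\varepsilon\qquad\text{for all }t. \tag{5}
$$

Part (2) compares optimal values.

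**Corollary 1.** *Give each source $n$ a nonnegative, nondecreasing, concave penalty $\varphi_n$. Consider minimizing $\sum_n\mathbf E\int_0^T\varphi_n(\Delta_n(t))\,dt$, or its long-run average, under any constraints. The optimal value without feedback is at most $2+\sqrt3$ times the optimal value with perfect feedback.*

*Proof.* On $(0,\infty)$, each $\varphi_n$ is a nonnegative constant plus a nonnegative mixture of the functions $x\wedge y$. Apply (4) with $q=1$ to the shadow of each feasible policy. ∎

The bound also holds for delayed or noisy feedback, which can simply be ignored. It covers slotted systems as well. Place samples at integer times and transmission outcomes at half-integer times. The integral of $\Delta$ between consecutive half-integers is then the slotted age. In the model of [10], [11], this gives the factor $2+\sqrt3<4$ with no feedback at all.

### B. Sharpness

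Let $B(T)$ be the busy time of a unit-speed server during $[0,T]$. An *energy budget* $b\in(0,1]$ is the constraint $\limsup_{T\to\infty}\mathbf EB(T)/T\le b$.

**Theorem 2.** *Consider one source that can sample at will, and one server.*

*(1) For every $K$, equality can hold in (2) with $k=K-1$ and all $\varepsilon_j=0$.*

*(2) For exponential service, the supremum of $A^\circ/A$ over policies with $A<\infty$ is $2+\sqrt3$.*

*(3) For exponential service with mean one and energy budget $b$, some policy has $\mathbf P(\Delta(t)>1/b+u)\le e^{-u}$ for all $t,u\ge0$. Every feedback-free policy within this budget has*
$$
\liminf_{T\to\infty}\frac1T\int_0^T\mathbf P(\Delta(t)>x)\,dt\ge e^{-bx}\qquad\text{for all }x\ge0.
$$

*Proof.* See Appendix B. ∎

Part (2) shows that no feedback-free construction can improve Corollary 1. Take a policy with $A^\circ/A$ close to $2+\sqrt3$, and require that a silent eavesdropper have average AoI at least $A^\circ$. This is a constraint on the law of the schedule; related secrecy criteria appear in [22]. Without feedback, the monitor and the eavesdropper have the same AoI law, so the monitor's average is at least $A^\circ$. With feedback it can be $A$.

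Part (3), with $b\to0$, shows that any feedback-free policy can lose a factor $\Gamma(q+1)^{1/q}\ge q/e$ in the $L^q$ norm. It also shows that the threshold in (5) must be stretched by a factor of at least $\ln(1/(2\varepsilon))$. Thus feedback has bounded value for the mean AoI, but its value grows logarithmically as the permitted violation probability shrinks.

### C. Poisson sampling with a time-varying rate

The same argument gives a guarantee for the designs of [1].

**Corollary 2.** *Consider one server with service CDF $F$, and any policy that serves each sample without interruption from its stamp until it is delivered or dropped. Let $c(t)\ge0$ be a continuous price per sample. There is a deterministic, piecewise constant rate $\lambda(t)>0$ such that the AoI $\Delta_\lambda$ of the initially empty $M_t/G/1/1$ queue with $\theta(t)\equiv1$ satisfies*
$$
\mathbf E\int_0^T\Delta_\lambda(t)\,dt+\int_0^Tc(t)\lambda(t)\,dt\;\le\;5.85\,\mathbf E\int_0^T\Delta(t)\,dt+\mathbf E\sum_{g_i<T}c(g_i).
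$$

*Proof.* See Appendix C. ∎

## V. Discussion on the stationary scenario

We now consider one source and one unit-speed server. Service times are independent copies of a finite random variable $S$, with CDF $F$ and $F(0)=0$. No moment condition is imposed. Define
$$
m(\tau)=\mathbf E[S\wedge\tau],\qquad \mu(\tau)=\mathbf E[S\mid S\le\tau],\qquad \tilde F(\beta)=\mathbf Ee^{-\beta S}.
$$
Since $m(\tau)$ is a weighted average of $\mu(\tau)$ and $\tau$, we have $\mu(\tau)\le m(\tau)$.

### A. Exact value of feedback under an energy budget

A *periodic policy* samples every $\tau/b$ time units and transmits each sample for exactly $\tau$. It is feedback-free and meets the energy budget $b$. The number of periods between deliveries is geometric, so the infimum of the average AoI over periodic policies is
$$
A_{\rm per}=\inf_{\tau:\,F(\tau)>0}\left\{\frac\tau b\Big(\frac1{F(\tau)}-\frac12\Big)+\mu(\tau)\right\}. \tag{6}
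$$

**Theorem 3.** *For every $F$, every policy with energy budget $b$ satisfies*
$$
A\ge(2\ln2-1)\,A_{\rm per}.
$$
*For $F(u)=2u/(1+u)$ on $[0,1]$, the ratio of the optimal average AoI without feedback to that with feedback tends to $1/(2\ln2-1)$ as $b\to0$.*

*Proof.* See Appendix D. ∎

The factor two known from slotted erasure models therefore fails for general service times. An acknowledgment prevents unnecessary retries, and it also lets the transmitter stop at the moment of completion.

### B. Probabilistic preemption

In the $M/G/1/1$ queue with arrival rate $\lambda$, let each arrival that finds the server busy preempt with probability $\theta$. Let $A(\lambda,\theta)$ be the average AoI, and put
$$
A_{\rm PP}=\inf_{0\le\theta\le1}A(\lambda,\theta),\qquad \nu=\max_{0<\beta\le\lambda}\beta\tilde F(\beta).
$$
A *causal preemption rule* admits or discards each arrival, using the entire past and independent randomization. An admitted packet replaces any packet in service, and is served until it is delivered or replaced.

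**Theorem 4.** *For every $F$ and $\lambda$, we have $A_{\rm PP}\le1/\nu$. Moreover:*

*(1) Every causal preemption rule has $A\ge1/(e\nu)$. Hence $A_{\rm PP}\le eA$.*

*(2) Consider any policy that takes samples at times of its choice, with long-run expected rate at most $\lambda$. Each sample has one transmission, which may be buffered and resumed. Then $A\ge(e-\ln(1+e))/(e^2\nu)$. Hence*
$$
A_{\rm PP}\le\frac{e^2}{e-\ln(1+e)}\,A\approx5.259\,A.
$$

*Neither factor can be reduced.*

*Proof.* See Appendix E. ∎

Both guarantees are achieved by $\theta=\beta^*/\lambda$, where $\beta^*$ attains $\nu$. Part (2) includes all time-varying pairs $(\lambda(t),\theta(t))$ with average sampling rate at most $\lambda$.

## VI. Concluding remarks and future research

We have shown that feedback improves the average AoI of a single-hop system by a factor of at most $2+\sqrt3$, whatever the service distributions, the time variation and the constraints on the schedule. This constant is exact. We also found the exact constants for a stationary source under an energy budget and for probabilistic preemption.

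The analysis needs transmissions that can be interrupted and whose outcomes are independent given the observable environment. It does not cover hidden channel memory, uninterruptible service or multi-hop forwarding. Two constants remain undetermined: the best factor in Corollary 2, and the value of feedback when the only constraint is a time-varying energy budget.

## Appendix A. Proof of Theorem 1

For use in Corollary 2, we fix $\kappa\in(0,1]$ and let actual delivery mean $U_i^\circ\le\kappa p_i(t)$. Theorem 1 is the case $\kappa=1$. The words "delivered," "pending" and "history" refer to the simulation.

For $0<s\le t$, define
$$
N(s,t)=\#\{i:g_i\ge s,\ U_i\le p_i(t)\},\qquad W(s,t)=\prod_{i:\,g_i\ge s}\big(1-\kappa p_i(t)\big),
$$
and let $\sigma_k(s)=\inf\{t\ge s:N(s,t)\ge k\}$. The $U_i^\circ$ are independent of the simulation, so
$$
\mathbf P\big(G^\circ(t)<s\mid\text{simulation}\big)=W(s,t). \tag{7}
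$$
The function $W$ is nondecreasing in $s$ and nonincreasing in $t$.

### A. Two lemmas

Call a bounded random time $\sigma$ a *stopping time* if any change of the $U_i$ that preserves the history at $\sigma$ also preserves $\sigma$. Constants and the times $\sigma_k(s)\wedge T$ are examples.

**Lemma 1.** *Let $\sigma$ be a stopping time, and fix all random inputs except $U_i$. There is $p\in[0,1]$ such that $i$ is pending at $\sigma$ exactly when $U_i>p$. On that set, the history at $\sigma$ is constant and $p_i(\sigma)=p$. Moreover, $g_i$ does not depend on $U_i$.*

*Proof.* If $i$ is never pending at $\sigma$, take $p=1$. Otherwise choose a value of $U_i$ for which it is pending, and let $p$ be its level at $\sigma$. By Assumption 1, every value in $(p,1)$ gives the same $\sigma$ and the same history. Any other value for which $i$ is pending gives another such interval $(p',1)$. The two intervals overlap, so $p'=p$.

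If $g_i$ is finite for some value of $U_i$, then $i$ is pending at time $g_i$ with level zero. Assumption 1 shows that every value of $U_i$ gives this same stamp. ∎

**Lemma 2.** *Let $\alpha>0$ and $\rho=\int_0^1(1-\kappa u)^\alpha du$. Let $\sigma\ge s$ be a stopping time, and let $H\ge0$ be a function of the history at $s$. Then*
$$
\mathbf E\big[H\,\rho^{-N(s,\sigma)}\,W(s,\sigma)^\alpha\big]\le\mathbf EH. \tag{8}
$$

*Proof.* Let $\ell(u)=(1-\kappa u)^\alpha/\rho$, and let $\bar\ell(p)$ be the average of $\ell$ over $(p,1)$. Then $\bar\ell(0)=1$. Since $1-p\le1-\kappa p$,
$$
\bar\ell(p)=\frac1\rho\int_0^1\big(1-\kappa p-\kappa(1-p)u\big)^\alpha du\ge(1-\kappa p)^\alpha. \tag{9}
$$

Let $\tau$ be $s$ or $\sigma$. If $g_i<s$, put $Z_i=Z_i(\tau)=1$. If $g_i\ge s$, put $Z_i=\ell(U_i)$ and
$$
Z_i(\tau)=\begin{cases}\ell(U_i),&\text{if $i$ is delivered by $\tau$,}\\ \bar\ell(p_i(\tau)),&\text{if $i$ is pending at $\tau$.}\end{cases}
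$$

In $\mathbf E[H\prod_{i\le n}Z_i(\tau)]$, replace the factors $Z_i(\tau)$ by $Z_i$ one at a time. At step $i$, fix all inputs except $U_i$. The old and new integrands can differ only on the interval $(p,1)$ of Lemma 1. There $H$ and all the other factors are constant, and $Z_i(\tau)$ is the average of $Z_i$. So no step changes the expectation.

The final expression is the same for both choices of $\tau$, and every $Z_i(s)$ equals one. Hence
$$
\mathbf E\Big[H\prod_{i\le n}Z_i(\sigma)\Big]=\mathbf EH.
$$
Now let $g_i\ge s$. If $i$ is pending at $\sigma$, then $Z_i(\sigma)\ge(1-\kappa p_i(\sigma))^\alpha$ by (9). If it is delivered, then $U_i\le p_i(\sigma)$, so $Z_i(\sigma)\ge\rho^{-1}(1-\kappa p_i(\sigma))^\alpha$. Letting $n\to\infty$ and applying Fatou's lemma gives (8). ∎

### B. Proof of Part (1)

Take $\kappa=\alpha=1$, so that $\rho=1/2$. Write $N=N(t_0,t_K)$ and $W=W(t_0,t_K)$. Let $V$ be the number of indices $j$ with $\Delta(t_j)>t_j-t_{j-1}$.

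Each of the other indices supplies a delivered transmission with stamp in $[t_{j-1},t_j)$. Thus $N\ge K-V$. Since $n+1\le2^n$ for every integer $n$,
$$
K-k+1\le V+(N-k+1)\le V+2^{N-k}.
$$
Multiply by $W\le1$ and take expectations. Lemma 2 gives
$$
(K-k+1)\,\mathbf EW\le\sum_{j=1}^K\varepsilon_j+2^{-k},
$$
which is (2) by (7). The case $K=1$, $k=0$ gives (3) for $0<x<t$. The other values of $x$ are trivial.

### C. Proof of Part (2)

We may assume $y\le T$. Put $\alpha=1+1/q$ and $J=\mathbf E\int_0^T(\Delta(t)\wedge y)^q\,dt$. Let $d_1<\dots<d_n$ be the jump times of $G$ in $(0,T]$. Put $\gamma_j=G(d_j)$, $d_0=\gamma_0=0$ and $d_{n+1}=T$, and define
$$
L_j=(\gamma_j-\gamma_{j-1})\wedge y,\qquad Y_j=(d_{j+1}-d_j)\wedge y.
$$
Since $\Delta(t)\ge t-d_j$ on $[d_j,d_{j+1})$,
$$
\mathbf E\sum_jY_j^{q+1}\le(q+1)J. \tag{10}
$$

**Step 1: Decomposition of the actual AoI.** Let $t\in[d_j,d_{j+1})$. Then $\Delta^\circ(t)\wedge y$ is the length of the set
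$$
\{s\in(0,t]:\ s>t-y,\ s>G^\circ(t)\}.
$$
Its part in $(\gamma_j,t]$ has length at most $\Delta(t)\wedge y$. For $1\le k\le j$, put $l=j-k+1$, and let $X_k(t)$ be the length of its part in $(\gamma_{l-1},\gamma_l]$. Put $X_k(t)=0$ for $k>j$. Then
$$
\Delta^\circ(t)\wedge y\le\Delta(t)\wedge y+\sum_{k\ge1}X_k(t). \tag{11}
$$

We have $X_k(t)=0$ for $t\ge d_j+y$, and always $X_k(t)\le L_l\wedge(\gamma_l-G^\circ(d_j))_+$. By (7), the conditional $q$-th moment of this last quantity, given the simulation, is
$$
M_{l,k}=\int_0^{L_l}qr^{q-1}\,W(\gamma_l-r,\,d_{l+k-1})\,dr.
$$
Therefore
$$
\mathbf E\int_0^TX_k(t)^q\,dt\le\mathbf E\sum_{l=1}^{n-k+1}M_{l,k}\,Y_{l+k-1}. \tag{12}
$$

**Step 2: Passing to a weight known at time $s$.** The stamps $\gamma_l$ depend on later deliveries, so Lemma 2 does not apply directly to $M_{l,k}$. Write $L=L_l$ and $w(r)=W(\gamma_l-r,d_{l+k-1})$. The function $w$ is nonincreasing.

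On $[0,L]$, the probability density $qr^{q-1}/L^q$ is nondecreasing, and the density $(q+1)(L-r)^q/L^{q+1}$ is nonincreasing. The mean of $w$ under the first is therefore at most its mean under the second. Jensen's inequality and $q\alpha=q+1$ now give
$$
M_{l,k}^\alpha\le(q+1)\int_0^L(L-r)^q\,w(r)^\alpha\,dr.
$$

Put $s=\gamma_l-r$, with $0\le r<L$. Since $G(s)<s\le\gamma_l$, we have $G(s)\le\gamma_{l-1}$. Hence $L-r\le\Delta(s)\wedge y$.

Also, $k$ transmissions with stamps $\gamma_l,\dots,\gamma_{l+k-1}\ge s$ are delivered by $d_{l+k-1}$. Hence $\sigma_k(s)\le d_{l+k-1}\le T$ and $w(r)\le W(s,\sigma_k(s))$.

The ranges of $s$ for different $l$ are disjoint, so
$$
\sum_lM_{l,k}^\alpha\le(q+1)\int_0^T(\Delta(s)\wedge y)^q\,W(s,\sigma_k(s))^\alpha\,1_{\{\sigma_k(s)\le T\}}\,ds.
$$
Apply Lemma 2 for each $s$, with $H=(\Delta(s)\wedge y)^q$ and $\sigma=\sigma_k(s)\wedge T$. On $\{\sigma_k(s)\le T\}$ we have $N(s,\sigma)\ge k$. Thus
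$$
\mathbf E\sum_lM_{l,k}^\alpha\le(q+1)\rho^kJ. \tag{13}
$$

**Step 3: Summation.** Apply Hölder's inequality to (12), with exponents $\alpha$ and $q+1$. By (10) and (13),
$$
\mathbf E\int_0^TX_k(t)^q\,dt\le(q+1)\,\rho^{kq/(q+1)}J.
$$
Minkowski's inequality in (11) yields
$$
\Big(\mathbf E\int_0^T(\Delta^\circ(t)\wedge y)^q\,dt\Big)^{1/q}\le\Big(1+\frac{(q+1)^{1/q}}{\rho^{-1/(q+1)}-1}\Big)J^{1/q}. \tag{14}
$$
For $\kappa=1$ we have $1/\rho=1+\alpha=2+1/q$, which proves (4). ∎

## Appendix B. Proof of Theorem 2

**Part (1).** Let service times be uniform on $(0,1)$, and let $t_j=j+1$. Take one sample at each of $t_0,\dots,t_{K-1}$, and serve it until delivery. Then every $\varepsilon_j$ is zero, and the final level of transmission $i$ is $U_i$. By (7), the left side of (2) is $\mathbf E\prod_{i\le K}(1-U_i)=2^{-K}$. This equals the right side for $k=K-1$.

**Part (2).** The upper bound is Theorem 1. For the lower bound, let service times have mean one, and repeat the following round independently. For $j=1,\dots,n$, stay idle for a time $a_j$, then take a sample and serve it until delivery, which takes time $S_j$. The idle times are
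$$
a_1=x,\qquad a_{j+1}=\sqrt3\,e^{-S_j}a_j.
$$
Since $\mathbf Ee^{-2S_j}=1/3$, we have $\mathbf Ea_j^2=x^2$ for every $j$. For fixed $n$, the expected area under $\Delta$ in one round is therefore $nx^2/2+O(x)$ as $x\to\infty$.

By (7), the conditional mean of $\int\Delta^\circ dt$ is the integral of $W(s,t)$ over $s<t$. If $s$ lies in idle period $j$ and $t$ in idle period $k\ge j$ of the same round, then $W(s,t)=\prod_{l=j}^{k-1}e^{-S_l}$. The expected area under $\Delta^\circ$ in one round is thus at least
$$
\mathbf E\Big[\sum_j\frac{a_j^2}2+\sum_{j<k}a_j^2\prod_{l=j}^{k-1}\sqrt3\,e^{-2S_l}\Big]=x^2\Big(\frac n2+\sum_{j<k}3^{-(k-j)/2}\Big).
$$
Divide both areas by the mean length of a round. Letting $x\to\infty$ and then $n\to\infty$, the resulting lower bound on $A^\circ/A$ tends to $1+2/(\sqrt3-1)=2+\sqrt3$.

**Part (3).** Sample every $1/b$ time units, and serve each sample until it is delivered or replaced. The mean busy time per period is at most one, so the budget holds. In any window of length $1/b+u$, a sample is taken within the first $1/b$. From then on the server works on samples from the window until one is delivered. Hence $\mathbf P(\Delta(t)>1/b+u)\le e^{-u}$.

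For a feedback-free policy and $t>x$, conditioning on the schedule gives
$$
\mathbf P(\Delta(t)>x)\ge\mathbf Ee^{-(B(t)-B(t-x))}.
$$
Since $\int_x^T(B(t)-B(t-x))\,dt\le xB(T)$, Jensen's inequality gives the claim. ∎

## Appendix C. Proof of Corollary 2

Apply (14) with $q=1$, $y=T$ and $\kappa=1-e^{-1}$. Then $\rho=(1+e^{-1}+e^{-2})/3$, and the constant is $(1+\sqrt\rho)/(1-\sqrt\rho)<5.847$. Hence some realization of the simulated schedule satisfies
$$
\mathbf E\Big[\int_0^T\Delta^\circ dt\,\Big|\,\text{schedule}\Big]+\sum_{g_i<T}c(g_i)<5.85\,\mathbf E\int_0^T\Delta\,dt+\mathbf E\sum_{g_i<T}c(g_i). \tag{15}
$$
Fix this realization. Let $g_1<\dots<g_n<T$ be the stamps of its samples that receive service. The process $\Delta^\circ$ is obtained by keeping each sample independently with probability $\kappa$ and giving it an independent service time.

Let $\lambda_h$ be the constant $h$ plus a pulse of height $1/h$ on each interval $[g_i+(i-1)h,\ g_i+ih)$. As $h\to0$, we have $\int_0^Tc\lambda_h\,dt\to\sum_ic(g_i)$. The probability that the constant part produces an arrival in $[0,T]$ tends to zero.

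Suppose it produces none. Pulse $i$ contains an arrival with probability $\kappa$, and its last arrival is undisturbed for at least $g_{i+1}-g_i$. Couple this arrival and its service time with the $i$-th kept sample. Every delivery counted by $\Delta^\circ$ is then matched at most $nh$ later, with a stamp at least as large. Thus
$$
\Delta_{\lambda_h}(t)\le\Delta^\circ\big((t-nh)_+\big)+nh.
$$
All ages are at most $T$, and (15) is strict. So $\lambda_h$ satisfies the corollary for small $h$. ∎

## Appendix D. Proof of Theorem 3

In the stationary model, Lemma 1 has the following form. Fix a stopping time $\sigma$ and all inputs except the service time $S_i$. There is a *cutoff* $\tau_i\in[0,\infty]$ such that
$$
i\text{ is delivered by }\sigma\iff S_i\le\tau_i,\qquad\text{and } i\text{ receives at least }S_i\wedge\tau_i\text{ service by }\sigma. \tag{16}
$$
Indeed, take $\tau_i$ to be the service received when $i$ is pending at $\sigma$, or $\infty$ if that never happens.

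### A. The lower bound

Put $c=2\ln2-1$ and $a=cA_{\rm per}$. Fix a finite $\tau$ with $p=F(\tau)>0$, and put $M=2b(A_{\rm per}-\mu(\tau))$. We claim that $m(\tau)\ge cMp$, and we may assume $M>0$.

Since $\mu$ is nondecreasing, (6) gives $u\ge MF(u)/(2-F(u))$ for all $u\le\tau$. Thus $F(u)\le2u/(M+u)$ on $[0,\tau]$, and $\tau\ge Mp/(2-p)$. Substituting $u=Mv/(2-v)$,
$$
m(\tau)\ge\int_0^{Mp/(2-p)}\frac{M-u}{M+u}\,du=M\int_0^p\frac{2(1-v)}{(2-v)^2}\,dv\ge cMp.
$$
The last step holds because the integrand decreases on $[0,1]$ and has integral $c$ there.

Since $2c<1$, the claim gives $m(\tau)\ge bp(2a-\mu(\tau))$. Applying this at $\tau\wedge2a$, we obtain
$$
\mathbf E\big[(2a-S)_+;\,S\le\tau\big]\le m(\tau)/b\qquad\text{for all }\tau\in[0,\infty]. \tag{17}
$$

The AoI starts at zero and rises at unit rate between drops. After a drop caused by transmission $i$, it is at least $S_i$. With sums over the transmissions delivered by $T$, it follows that
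$$
\int_0^T(2a-\Delta(t))\,dt\le2a^2+\sum_i\frac{(2a-S_i)_+^2}2\le2a^2+a\sum_i(2a-S_i)_+.
$$
By (16) and (17), the last sum has mean at most $\mathbf EB(T)/b$. Dividing by $T$ and letting $T\to\infty$ gives $2a-A\le a$. Hence $A\ge a$.

### B. Sharpness

Let $F(u)=2u/(1+u)$ on $[0,1]$, so that $\mathbf ES=c$, and let $b\le c$. With feedback, sample every $c/b$ time units and serve each sample until delivery. This meets the budget and gives $A=c/(2b)+c$.

Now take any feedback-free policy and condition on its schedule. Let $p_1,\dots,p_n$ be the positive levels at time $T$, in the order of their stamps. Reaching level $p$ takes service $p/(2-p)$, so $\sum_ip_i/(2-p_i)\le B(T)$.

Crediting each delivery at its stamp can only lower the AoI. The mean of this lower process rises at unit rate and is multiplied by $1-p_i$ at the $i$-th stamp. Let $z_i$ be its value just before that step, let $z$ be its value at $T$, and let $I$ be its integral over $[0,T]$. Then
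$$
T=\sum_ip_iz_i+z,\qquad 2I=\sum_ip_i(2-p_i)z_i^2+z^2.
$$
The Cauchy–Schwarz inequality gives $T^2\le2I\,(1+B(T))$. By Jensen's inequality, the average AoI is at least $1/(2b)$.

The ratio of the two optimal values is therefore at least $1/(c+2bc)$. It is at most $1/c$ by the first part, so it tends to $1/c$ as $b\to0$. ∎

## Appendix E. Proof of Theorem 4

Rescale time so that $\lambda=1$. Put $D(s)=\sigma_1(s)-s$. For $0<s\le t$ we have $G(t)<s$ exactly when $t<\sigma_1(s)$. Integrating over $s$ and $t$ gives
$$
\int_0^{T+y}\Delta(t)\,dt\ge\int_0^T\big(D(s)\wedge y\big)\,ds. \tag{18}
$$

### A. The upper bound

Let $\theta>0$, $f=\tilde F(\theta)$ and $\bar s=\mathbf E[Se^{-\theta S}]/f$. Thus $\bar s$ is the mean service time of a delivered packet. The time $Y$ between deliveries is a unit exponential idle period plus an independent busy period $R$. Conditioning on the first preemption gives
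$$
\mathbf Ee^{-zR}=\frac{(\theta+z)\tilde F(\theta+z)}{z+\theta\tilde F(\theta+z)},\qquad \mathbf ER=\frac{1-f}{\theta f},\qquad \frac{\mathbf ER^2}2=\frac{1-f-\theta f\bar s}{(\theta f)^2}.
$$
By the renewal–reward theorem,
$$
A(1,\theta)=\bar s+\frac{\mathbf EY^2}{2\,\mathbf EY}=\frac1{\theta f}-\frac{(1+\bar s)(1-\theta)f}{1-(1-\theta)f}, \tag{19}
$$
in agreement with [1, Theorem 2]. The subtracted term is nonnegative, so $A_{\rm PP}\le1/\nu$.

### B. Proof of Part (1)

Put $L(\tau)=m(\tau)+F(\tau)$. Since $m(\tau)\ge(1-F(\tau))\tau$, we have $L(\tau)\ge\tau\wedge1$.

**Lemma 3.** *Let $\tau>0$ be an integrable random variable with $\mathbf P(\tau>v)\ge e^{-(v-u)}\mathbf P(\tau>u)$ whenever $0\le u\le v$. Then $\mathbf EF(\tau)\le e\nu\,\mathbf EL(\tau)$.*

*Proof.* Put $\psi(u)=F(u)-e\nu L(u)$ and $\chi(x)=e^{1-x}+x-2$. The function $\chi$ is nonnegative, and it decreases on $[0,1]$.

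For $u\ge1$, put $\beta=1/L(u)\le1$. Then $e\nu L(u)\ge e\tilde F(\beta)$, so
$$
-\psi(u)\ge\mathbf E\big[e^{1-\beta S}-1;\,S\le u\big]=\mathbf E\big[\chi(\beta S)+1-\beta S;\,S\le u\big].
$$
The term $1-\beta S$ has a nonnegative contribution, because $\mu(u)\le L(u)$. Therefore
$$
-\psi(u)\ge\mathbf E[\chi(S);\,S\le1]=\int_0^1F(v)\big(e^{1-v}-1\big)\,dv.
$$

For $u<1$, we have $L(u)\ge u$ and $\nu\ge\tilde F(1)\ge e^{-u}F(u)$. Hence $\psi(u)\le F(u)(1-ue^{1-u})$, and this bound is nonnegative.

The hypothesis implies that $\tau$ has a density, which on $[0,1]$ is at most $\mathbf P(\tau>u)\le e^{1-u}\mathbf P(\tau>1)$. Combining the two ranges,
$$
\mathbf E\psi(\tau)\le-\mathbf P(\tau>1)\int_0^1F(u)\big(ue^{2-2u}-1\big)\,du.
$$
The function $ue^{2-2u}-1$ changes sign once in $(0,1)$, from negative to positive, at some $u_0$. Its integral is $(e^2-7)/4>0$. Since $F$ is nondecreasing, the displayed integral is at least $F(u_0)(e^2-7)/4\ge0$. ∎

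Fix $s,y>0$ and put $\sigma=s+(D(s)\wedge y)$. Let $\xi(t)$ be the first arrival time after $t$.

Consider a packet $i$ admitted at $g_i\in[s,\sigma)$. Let $g_i+\tau_i$ be the first later arrival that would be admitted if $i$ never completed, or $\xi(s+y)$ if that is earlier. Given the past at $g_i$, the time $\tau_i$ is independent of $S_i$. It is a stopping time of the arrival process that falls on an arrival, so it satisfies the hypothesis of Lemma 3. Packet $i$ is delivered by $\sigma$ only if $S_i\le\tau_i$.

Assign to packet $i$ the interval from $g_i$ to $(g_i+\tau_i)\wedge\xi(g_i+S_i)$. By memorylessness, its conditional mean length is
$$
\mathbf E[S_i\wedge\tau_i]+\mathbf P(S_i<\tau_i)=\mathbf EL(\tau_i).
$$
These intervals do not overlap. They lie in $[\xi(s),\xi(\sigma)]$, whose mean length is $\mathbf E[\sigma-s]$. Summing Lemma 3 over the admitted packets gives
$$
\mathbf P(D(s)\le y)\le e\nu\,\mathbf E[D(s)\wedge y].
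$$
The left side is at least $1-\mathbf E[D(s)\wedge y]/y$. Hence $\mathbf E[D(s)\wedge y]\ge1/(e\nu+1/y)$. Using (18) and letting $y\to\infty$ gives $A\ge1/(e\nu)$.

### C. Proof of Part (2)

For $0<\beta\le1$, Jensen's inequality and $\mu(\tau)\le m(\tau)$ give
$$
\nu/\beta\ge\tilde F(\beta)\ge F(\tau)e^{-\beta m(\tau)}.
$$
If $1\le m(\tau)<\infty$, take $\beta=1/m(\tau)$. If $m(\tau)<1$, take $\beta=1$ and use $e^x\le1+ex$ on $[0,1]$. In both cases, and trivially if $m(\tau)=\infty$,
$$
F(\tau)\le\nu+e\nu\,m(\tau).
$$

Apply this to each sample with stamp in $[s,s+y]$, using (16) at $\sigma=s+(D(s)\wedge y)$. By Lemma 1, a sample's stamp does not depend on its own service time. These samples receive at most $\sigma-s$ service in total by time $\sigma$. Therefore
$$
\mathbf P(D(s)\le y)\le\nu\,\mathbf E\#\{i:g_i\in[s,s+y]\}+e\nu\,\mathbf E[D(s)\wedge y]. \tag{20}
$$

Put
$$
y_0=\frac{\ln(1+e)}{e\nu},\qquad r_T=\frac{\mathbf E\#\{i:g_i\le T+y_0\}}T,\qquad I_T(y)=\frac1T\int_0^T\mathbf E[D(s)\wedge y]\,ds.
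$$
Then $\limsup_Tr_T\le1$. Averaging (20) over $s\in(0,T)$ gives
$$
I_T'(y)+e\nu I_T(y)\ge1-\nu r_Ty\qquad\text{for almost every }y\le y_0.
$$
Since $I_T(0)=0$, integration and (18) yield
$$
A\ge\liminf_{T\to\infty}I_T(y_0)\ge\int_0^{y_0}e^{-e\nu(y_0-u)}(1-\nu u)\,du=\frac{e-\ln(1+e)}{e^2\nu}.
$$

### D. Sharpness

Let $S$ equal $1/n$ with probability $n^{-2}$, equal $n$ with probability $e/n$, and equal $n^6$ otherwise. We let $n\to\infty$. Uniformly in $0<\beta\le1$,
$$
\beta\tilde F(\beta)\le n^{-2}\big(\beta+\beta n\,e^{1-\beta n}\big)+n^{-6}\le(1+o(1))\,n^{-2},
$$
as one sees by treating $\beta\le n^{-1/2}$ and $\beta>n^{-1/2}$ separately.

For $\theta\ge n^{-4}$, we have $f\to0$ uniformly and $f\bar s\le1/\theta$. The subtracted term in (19) is then $o(1/(\theta f))$. For $\theta<n^{-4}$, the mean busy period is at least a constant times $n^4$, and $A(1,\theta)\ge\mathbf EY/2$. Hence
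$$
A_{\rm PP}\ge(1-o(1))\,n^2.
$$

Each of the two policies below renews at deliveries and delivers only packets with $S\le n$. Its average AoI is thus $\mathbf EY^2/(2\mathbf EY)+O(n)$, where $Y$ is the time between deliveries. Let $Z$ be a unit exponential variable.

For Part (1), preempt exactly when the packet in service has been served for more than $n$. Each attempt succeeds with probability $(e+o(1))/n$, and a failed attempt lasts $n$ plus a unit exponential time. So $eY/n^2$ converges in law to $Z$, together with its first two moments. Thus $A\sim n^2/e$, and the factor $e$ is sharp.

For Part (2), fix $x>\ln(1+e)$. After each delivery, try up to $\lfloor xn/e\rfloor$ fresh samples in succession, cutting each off after service $n$. If all fail, try fresh samples with cutoff $1/n$ until one succeeds.

The second phase occurs with probability $e^{-x}+o(1)$. When it occurs, it uses $n^2$ samples and time $n$ on average. So $eY/n^2$ converges in law to $Z\wedge x$, together with its first two moments. The sampling rate tends to $e/(e^x-1)<1$, so the policy is feasible for large $n$. Its average AoI satisfies
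$$
A\sim\frac{n^2}e\cdot\frac{\mathbf E[(Z\wedge x)^2]}{2\,\mathbf E[Z\wedge x]}=\frac{n^2}e\Big(1-\frac x{e^x-1}\Big).
$$
Letting $x\downarrow\ln(1+e)$ shows that the factor $e^2/(e-\ln(1+e))$ is sharp. ∎
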